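\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{obs}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\toba}{\mathfrak B}
\newcommand{\V}{\mathcal V_{i,j}}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\operatorname{id}}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}

\begin{document}

\title[Nichols algebras over dual Radford algebras]
{A short proof of the classification of finite-dimensional Nichols algebras of simple modules over dual Radford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_{n,m}$ denote the dual of the Radford algebra of dimension $n^2m$. Bagio, Garc\'ia, Jury Giraldi and M\'arquez determined which simple Yetter-Drinfeld modules over $H_{2,m}$ have a finite-dimensional Nichols algebra. We prove their theorem without the Drinfeld double, cocycle deformations or the general theory of Nichols algebras over basic Hopf algebras. For every $n$, we realize the simple modules in quotients of a space of polynomials, and we reduce their Nichols algebras to diagonal type by means of a unitriangular operator and skew-derivations. For $n=2$, the eighteen cases are then read from Heckenberger's rank two list in terms of a single root of unity.
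\end{abstract}

\maketitle

\section{Introduction}

Every Yetter-Drinfeld module $V$ over a Hopf algebra determines a graded braided Hopf algebra $\toba(V)$, its Nichols algebra. Deciding when $\toba(V)$ is finite-dimensional is the first step in the classification of pointed Hopf algebras by the lifting method \cite{AS}. The same question arises in the generalized lifting method of Andruskiewitsch and Cuadra \cite{AC}, where the base is a Hopf algebra generated by its coradical.

We work over an algebraically closed field $\ku$ of characteristic zero. Let $n,m\geq2$, let $\xi$ be a primitive $nm$-th root of unity and put $\omega=\xi^m$. A family of such bases is given by the duals $H_{n,m}=R_{n,m}^*$ of the Radford algebras \cite{Ra1}
\[
R_{n,m}=\ku\langle g,x\mid g^{nm}=1,\ gx=\omega xg,\ x^n=1-g^n\rangle .
\]
The smallest one, $H_{2,2}$, was studied in \cite{GJG}. Bagio, Garc\'ia, Jury Giraldi and M\'arquez \cite{BGJM} showed that the simple Yetter-Drinfeld modules over $H_{n,m}$ form a family $\V$ with $0\leq i,j<nm$; see Definition \ref{def:V}. Their main result, \cite[\S5.2, Proposition 5.9]{BGJM}, can be stated as follows.

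\begin{teor}\label{thm:main}
Let $n=2$ and $0\leq i,j<2m$. Put $s=(-1)^{i+1}\xi^j$ and let $N$ be the order of $s$. Then $\dim\toba(\V)<\infty$ if and only if either $s=-1$ and $i$ is odd, in which case $\dim\V=1$, or $s\neq\pm1$ and one of the following holds:
\begin{enumerate}
\item[$(a)$] $s^{i-1}=-1$;
\item[$(b)$] $s^{i}=-1$;
\item[$(c)$] $s^{2i-1}=-1$;
\item[$(d)$] $(N,\,i\bmod N)$ is one of the fifteen pairs
\begin{gather*}
(3,2),\ (12,4),\ (12,9),\ (18,12),\ (18,7),\ (8,2),\ (8,7),\ (24,8),\\
(24,17),\ (10,2),\ (10,9),\ (20,17),\ (20,4),\ (15,10),\ (15,6).
\end{gather*}
\end{enumerate}
Each of these eighteen cases occurs for some $m$, $i$, $j$.
\end{teor}

The cases are listed in the order of the rows of \cite[Table 1]{BGJM}. We recover the form given there in \S\ref{subsec:summary}.

The proof in \cite{BGJM} presents the Drinfeld double by generators and relations and classifies its simple modules. It carries them through three braided equivalences, the last given by an explicit $2$-cocycle, and identifies the results with modules built inside a Nichols algebra of diagonal type. It then applies a theorem of Andruskiewitsch and Angiono \cite[Theorem 1.1]{AA} and Heckenberger's classification in rank two \cite{H2}. Xiong and Hu \cite{XH} follow the same route. Zhen, Liu and Yu \cite{ZLY1,ZLY2} treat related Hopf algebras without the double; they compute the coactions recursively, and \cite{ZLY2} again uses a cocycle deformation.

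We keep the idea of \cite{AA,BGJM} of reducing to diagonal type, but we make the reduction directly, for all $n$. The simple modules over $R_{n,m}$ and over its graded version lie in the quotients at $x^n=1$ and $x^n=0$ of one braided vector space of polynomials in $x$. The substitution $x^n\mapsto x^n+1$ extends to the tensor powers of this space and commutes with the braid groups, so the deformation does not affect the dimension of the Nichols algebra. A computation with skew-derivations then leads to a diagonal braiding. For $n=2$ its Dynkin diagram has vertices $-1$, $s^i$ and edge $-s^{-1}$, so it only remains to write one label as a power of $s$.

Several ingredients have known sources. The action \eqref{eq:action} is due to Radford \cite{Ra2}. Generating a simple module from the socle of its coaction is standard; see \cite{AHS,ZLY1}. The operator in Proposition \ref{prop:shift} adapts Masuoka's conjugation of Hopf ideals by a character \cite{Mk}. Proposition \ref{prop:diag} is a special case of \cite[Proposition 8.6]{HS}, which goes back to \cite{Ro,H1}. We prove what we need of all these. Apart from the standard facts of Section \ref{sec:prelim}, the only result we quote is Heckenberger's classification, which the earlier proofs also use. The projective covers and the five presentations obtained in \cite{BGJM} are separate results and are not treated here.

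Section \ref{sec:prelim} fixes notation. In Section \ref{sec:simple} we classify the simple modules. Section \ref{sec:nichols} contains the reduction to diagonal type and the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We use Sweedler's notation and write $\cS$ for the antipode. We put $(k)_\omega=1+\omega+\dots+\omega^{k-1}$, and $\binom kl_\omega$ is the Gaussian binomial coefficient, which is zero for $l>k$.

\subsection{Yetter-Drinfeld modules}
An object of $\yd K$ is a left module and left comodule $V$ over the Hopf algebra $K$ such that
\[
\delta(h\cdot v)=h_{(1)}v_{(-1)}\cS(h_{(3)})\ot h_{(2)}\cdot v_{(0)}.
\]
Thus every subcomodule generates, under the action, a subobject. The braiding $c(v\ot w)=v_{(-1)}\cdot w\ot v_{(0)}$ is a comodule map. We write $c_k$ for $c$ acting on the factors $k,k+1$ of $V^{\ot d}$.

Let $K$ be finite-dimensional, and let $(h_l)$, $(f_l)$ be dual bases of $K$, $K^*$. By \cite[Proposition 2.2.1]{AG}, the formulas
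\begin{equation}\label{eq:dual}
f\cdot v=\langle\cS(v_{(-1)}),f\rangle v_{(0)},\qquad
\delta(v)=\sum\nolimits_l\cS^{-1}(f_l)\ot h_l\cdot v
\end{equation}
define an equivalence $\yd K\to\yd{K^*}$. It replaces $c$ by $\tau c\tau$, where $\tau$ is the flip.

\subsection{Nichols algebras}
The Nichols algebra $\toba(V)$ is the quotient of $T(V)$ with components $\toba^d(V)=V^{\ot d}/\ker Q_d$; see \cite{AS}. Here $Q_d$ is the quantum symmetrizer, that is, the sum of the Matsumoto lifts of all permutations. It satisfies $Q_0=\id$ and
\[
Q_d=(Q_{d-1}\ot\id)S_d,\qquad S_d=\id+c_{d-1}+c_{d-1}c_{d-2}+\dots+c_{d-1}\cdots c_1 .
\]
So $\dim\toba^d(V)$ depends only on the braid group representation $V^{\ot d}$. It is preserved by \eqref{eq:dual}, since reversing the order of the factors conjugates the two symmetrizers.

Given a basis $(v_l)$ of $V$ with dual basis $(v_l^*)$, define the skew-derivations $\partial_l$ by $\partial_l(1)=0$ and $S_d(w)=\sum_l\partial_l(w)\ot v_l$. Then
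\begin{equation}\label{eq:der}
\partial_l(vw)=v\,\partial_l(w)+v_l^*(v_{(0)})\,v_{(-1)}\cdot w,\qquad v\in V,\ w\in T(V).
\end{equation}
By the factorization of $Q_d$, the $\partial_l$ descend to $\toba(V)$, and
\begin{equation}\label{eq:criterion}
\text{for $d\geq1$, an element of $\toba^d(V)$ is zero if and only if all $\partial_l$ kill it.}
\end{equation}
If $\delta(v_l)=g_l\ot v_l$ for all $l$, then $\partial_l(ww')=w\,\partial_l(w')+\partial_l(w)(g_l\cdot w')$.

\section{Radford algebras and their simple modules}\label{sec:simple}

In this section we construct the simple Yetter-Drinfeld modules over $R_{n,m}$ and over its graded version at the same time.

\subsection{Radford algebras}
Consider the Hopf algebra
\[
P=\ku\langle g,x\mid g^{nm}=1,\ gx=\omega xg\rangle,\qquad
\Delta(g)=g\ot g,\quad\Delta(x)=x\ot1+g\ot x.
\]
The elements $z=x^n$ and $g^n$ are central, and the quantum binomial formula gives
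\begin{equation}\label{eq:coprod}
\Delta(x^k)=\sum_{l}\binom kl_{\!\omega}x^{k-l}g^l\ot x^l,\qquad
\Delta(z)=z\ot1+g^n\ot z.
\end{equation}
For $\mu\in\{0,1\}$ let $P_\mu=P/(z-\mu(1-g^n))$. This is a pointed Hopf algebra with basis $x^kg^l$, $0\leq k<n$, $0\leq l<nm$, and its group-likes are the powers of $g$. We have $P_1=R_{n,m}$, while $P_0$ is a generalized Taft algebra.

\subsection{Simple modules}
Fix $0\leq i,j<nm$ and put
\[
t=\omega^{-i}\xi^{-j},\qquad q=\xi^{ij},\qquad b_k=\prod_{l=0}^{k-1}(1-\omega^lt).
\]
Let $r$ be the least positive integer with $r=n$ or $b_r=0$. Thus $r=n$ if $m\nmid j$, and $r\equiv i+j/m+1\pmod n$ otherwise.

Let $\chi$ be the character of $P$ with $\chi(g)=\xi^{-j}$ and $\chi(x)=0$. The coaction $\Delta$ and the action
\begin{equation}\label{eq:action}
h\cdot u=\chi(h_{(2)})\,h_{(1)}u\,\cS(h_{(3)})
\end{equation}
make $P$ an object of $\yd P$, since
\[
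\Delta(h\cdot u)=\chi(h_{(3)})\,h_{(1)}u_{(1)}\cS(h_{(5)})\ot h_{(2)}u_{(2)}\cS(h_{(4)}).
\]
The elements $u_k=x^kg^{-i}$, $k\geq0$, span a subobject $E$. Indeed,
\begin{equation}\label{eq:E}
\begin{gathered}
g\cdot u_k=\xi^{-j}\omega^ku_k,\qquad x\cdot u_k=(1-\omega^kt)u_{k+1},\\
\delta(u_k)=\sum_l\binom kl_{\!\omega}x^{k-l}g^{l-i}\ot u_l.
\end{gathered}
\end{equation}

Multiplication by $z$ sends $u_k$ to $u_{k+n}$ and commutes with the action. By \eqref{eq:E}, $x^n$ acts as multiplication by $(1-t^n)z$, and $g^n$ acts as $t^n$. Hence the element $z-\mu(1-g^n)$ acts as multiplication by $(1-t^n)(z-\mu)$. Moreover,
\[
\Delta(z-\mu)=\bigl(z-\mu(1-g^n)\bigr)\ot1+g^n\ot(z-\mu).
\]
It follows that
\[
E_\mu=E/(z-\mu)E
\]
is an object of $\yd{P_\mu}$ with basis $u_0,\dots,u_{n-1}$, and that the projection $E\to E_\mu$ commutes with the braidings. Let $L_\mu=L_\mu(i,j)$ be the subobject $P_\mu\cdot u_0$. Since $x^k\cdot u_0=b_ku_k$, it has basis $u_0,\dots,u_{r-1}$.

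We say that a vector $v\neq0$ has \emph{type} $(i,j)$ if $\delta(v)=g^{-i}\ot v$ and $g\cdot v=\xi^{-j}v$. The vector $u_0$ is an example.

\begin{teor}\label{thm:simple}
The objects $L_\mu(i,j)$, $0\leq i,j<nm$, are simple and pairwise non-isomorphic, and every simple object of $\yd{P_\mu}$ is isomorphic to one of them.
\end{teor}

\begin{proof}
Let $V\neq0$ be any object. As $P_\mu$ is pointed, the subspace $\{v\in V:\delta(v)=g^l\ot v\}$ is non-zero for some $l$. It is stable under $g$, so $V$ contains a vector having a type.

In $E_\mu$ such a vector is a multiple of $u_0$. Indeed, let $v=\sum_{k<n}\lambda_ku_k$ satisfy $\delta(v)=g^l\ot v$. Comparing the coefficients of $u_0$ gives $\sum_k\lambda_kx^kg^{-i}=\lambda_0g^l$, so $\lambda_k=0$ for $k>0$. Hence $L_\mu$ is simple and determines $(i,j)$.

Now let $V$ be simple and let $v\in V$ have type $(i,j)$. The subobject $U=P_\mu\cdot(v,u_0)$ of $V\oplus L_\mu(i,j)$ is spanned by the vectors $x^k\cdot(v,u_0)$ with $k<n$. On these $g$ acts by the distinct scalars $\xi^{-j}\omega^k$, so $U$ contains neither $(v,0)$ nor $(0,u_0)$. By simplicity, $U$ meets both summands trivially and projects onto both. Thus $V\simeq U\simeq L_\mu(i,j)$.
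\end{proof}

\begin{defi}\label{def:V}
We denote by $\V$ the object of $\yd{H_{n,m}}$ that corresponds to $L_1(i,j)$ under \eqref{eq:dual}.
\end{defi}

So the $\V$ are the simple objects of $\yd{H_{n,m}}$, and $\dim\V=r$. By \eqref{eq:dual}, $\V$ is the one containing a vector $v\neq0$ with $h\cdot v=\langle h,g^i\rangle v$ for all $h\in H_{n,m}$ and $\langle v_{(-1)},g\rangle v_{(0)}=\xi^jv$. The vector $v_0$ of \cite[Definition 4.2]{BGJM} has these properties, so our labels agree with those of \cite{BGJM}.

\section{Finite-dimensional Nichols algebras associated with $\V$}\label{sec:nichols}

We compare the Nichols algebra of $L_1$ with that of $L_0$, and the latter with one of diagonal type. The assumption $n=2$ is made only from \S\ref{subsec:n2} on.

\subsection{Removing the deformation}

\begin{prop}\label{prop:shift}
For all $d$, the braid group representations $L_1^{\ot d}$ and $L_0^{\ot d}$ are isomorphic.
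\end{prop}

\begin{proof}
Define $\phi\in P^*$ by $\phi(x^kg^l)=1$ if $n\mid k$, and $\phi(x^kg^l)=0$ otherwise. Then $\phi(zh)=\phi(g^nh)=\phi(h)$ for all $h\in P$. Consider
\[
\Phi:E^{\ot d}\to E^{\ot d},\qquad\Phi(v)=\phi(v_{(-1)})\,v_{(0)}.
\]
This operator commutes with the $c_k$, because they are comodule maps. By \eqref{eq:E}, it sends $u_{k_1}\ot\dots\ot u_{k_d}$ to itself plus terms $u_{l_1}\ot\dots\ot u_{l_d}$ with $(l_1,\dots,l_d)$ smaller in the componentwise order. Hence $\Phi$ is bijective and maps $L^{\ot d}$ onto itself, where $L\subset E$ is the span of $u_0,\dots,u_{r-1}$.

Let $z_k$ be multiplication by $z$ in the $k$-th factor of $E^{\ot d}$. Since $z$ and $g^n$ are central, \eqref{eq:coprod} gives
\[
\delta(z_kv)=z\,v_{(-1)}\ot v_{(0)}+g^nv_{(-1)}\ot z_kv_{(0)}.
\]
Applying $\phi\ot\id$, we obtain
\[
\Phi\circ(z_k-1)=z_k\circ\Phi .
\]
The kernel of $E^{\ot d}\to E_\mu^{\ot d}$ is $\sum_k(z_k-\mu)E^{\ot d}$. Therefore $\Phi$ induces an isomorphism of representations $E_1^{\ot d}\to E_0^{\ot d}$. It maps $L_1^{\ot d}$ onto $L_0^{\ot d}$, as these are the images of $L^{\ot d}$.
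\end{proof}

\subsection{Reduction to diagonal type}
Let $W=\ku x\oplus\ku y$ be the Yetter-Drinfeld module over $\ku\langle g\rangle$ in which $\delta(x)=g\ot x$, $g\cdot x=\omega x$, and $y$ has type $(i,j)$. Its braiding is diagonal, with
\begin{equation}\label{eq:diagram}
q_{11}=\omega,\qquad q_{12}q_{21}=t,\qquad q_{22}=q.
\end{equation}
Write $\partial_x,\partial_y$ for its skew-derivations. From $\partial_x(x^k)=(k)_\omega x^{k-1}$ and \eqref{eq:criterion} we get $x^n=0$ in $\toba(W)$. So $P_0$ maps to the bosonization $\toba(W)\#\ku\langle g\rangle$, and the adjoint action makes $\toba(W)$ a $P_0$-module algebra, with $x\cdot p=xp-(g\cdot p)x$. The identity $hp=(h_{(1)}\cdot p)h_{(2)}$ and \eqref{eq:coprod} yield
\begin{equation}\label{eq:commute}
x^kp=\sum_l\binom kl_{\!\omega}\bigl((x^{k-l}g^l)\cdot p\bigr)\,x^l,\qquad p\in\toba(W).
\end{equation}

\begin{prop}\label{prop:diag}
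There is a subalgebra $\mathcal K\simeq\toba(L_0)$ of $\toba(W)$ such that multiplication $\mathcal K\ot\ku[x]/(x^n)\to\toba(W)$ is bijective.
\end{prop}

\begin{proof}
Put $y_k=x^k\cdot y$, so that $y_{k+1}=xy_k-\xi^{-j}\omega^ky_kx$. Induction on $k$ gives
\[
\partial_x(y_k)=0,\qquad\partial_y(y_k)=b_kx^k.
\]
As $b_rx^r=0$, we have $y_r=0$ by \eqref{eq:criterion}. Hence the algebra map
\[
\pi:T(L_0)\to\toba(W),\qquad\pi(u_k)=y_k/b_k\quad(0\leq k<r),
\]
is $P_0$-linear. Let $\mathcal K$ be its image; note that $\partial_x(\mathcal K)=0$.

The sum $\sum_{k<n}\mathcal Kx^k$ contains $1$. It is stable under left multiplication by $y\in\mathcal K$ and, by \eqref{eq:commute}, by $x$. So it is all of $\toba(W)$. Also, a relation $\sum_{k\leq l}p_kx^k=0$ with $p_k\in\mathcal K$ and $l<n$ forces $p_l=0$, as one sees by applying $\partial_x^{\,l}$. Thus the multiplication map is bijective.

It remains to find $\ker\pi$. Let $\partial_l$ be the skew-derivations of $T(L_0)$ for the basis $(u_l)$. We claim that
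\begin{equation}\label{eq:key}
\partial_y\pi(w)=\sum_{l<r}\pi(\partial_lw)\,x^l,\qquad w\in T(L_0).
\end{equation}
This is clear for $w=1$. If it holds for $w$, then $\partial_y\pi(u_k)=x^k$ and \eqref{eq:commute} give
\begin{align*}
\partial_y\pi(u_kw)&=\pi(u_k)\,\partial_y\pi(w)+x^k\,\pi(g^{-i}\cdot w)\\
&=\sum_{l<r}\pi\Bigl(u_k\,\partial_lw+\binom kl_{\!\omega}(x^{k-l}g^{l-i})\cdot w\Bigr)x^l .
\end{align*}
The argument of $\pi$ is $\partial_l(u_kw)$, by \eqref{eq:der} and \eqref{eq:E}. This proves the claim.

The ideal $\ker\pi$ is graded, since $\pi(L_0^{\ot d})$ has degree $d$ in $y$. Let $w\in L_0^{\ot d}$ with $d\geq1$. By \eqref{eq:criterion}, $\pi(w)=0$ if and only if $\partial_y\pi(w)=0$. By \eqref{eq:key} and the bijectivity above, this holds if and only if $\pi(\partial_lw)=0$ for all $l$. The defining ideal of $\toba(L_0)$ obeys the same recursion \eqref{eq:criterion}. By induction on $d$ the two ideals coincide.
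\end{proof}

Combining \eqref{eq:dual} with Propositions \ref{prop:shift} and \ref{prop:diag}, we obtain the reduction.

\begin{teor}\label{thm:reduction}
For all $n,m,i,j$ one has $\dim\toba(W)=n\dim\toba(\V)$, where $W$ is the diagonal braided vector space \eqref{eq:diagram}. \qed
\end{teor}

\subsection{The case $n=2$}\label{subsec:n2}
We need the following part of Heckenberger's classification.

\begin{teor}[{\cite[\S4, Figure 1]{H2}}]\label{thm:heck}
Let $W$ be a braided vector space of diagonal type and dimension $2$, with $q_{11}=-1$, $q_{12}q_{21}=t$ and $q_{22}=q$. Assume that $q$ and $t$ are roots of unity and $t\neq\pm1$. Then $\dim\toba(W)<\infty$ if and only if $qt=1$, or $q=-1$, or $q^2t=1$, or $(q,t)$ appears in Table \ref{tab} for some root of unity $\zeta$ of the indicated order.
\end{teor}

\begin{obs}
The list in \cite{H2} consists of the diagrams with a finite root system. We have kept those with a vertex $-1$ and an edge other than $\pm1$; the three equations come from rows 3 and 5. For these diagrams $\toba(W)$ is finite-dimensional. Indeed, every root is simple for a diagram in the same row, whose vertex labels are roots of unity different from $1$, so all PBW generators have finite height \cite[\S3]{H2}.
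\end{obs}

\begin{table}[ht]
\caption{The exceptional pairs $(q,t)$, at most two per line, with the row numbers of the arXiv version of \cite{H2}. We have added $s=-t^{-1}$, its order $N$, and the solution $i \bmod N$ of $s^i=q$.}\label{tab}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c|c||c|c|c|}
\hline
row & $\operatorname{ord}\zeta$ & $(q,t)$ & $s$ & $(N,i)$ & $(q,t)$ & $s$ & $(N,i)$\\ \hline
7 & 3 & $(\zeta,-\zeta)$ & $\zeta^{-1}$ & $(3,2)$ & & & \\
8 & 12 & $(\zeta^4,\zeta^{-1})$ & $\zeta^{7}$ & $(12,4)$ & $(\zeta^{-3},\zeta)$ & $\zeta^{5}$ & $(12,9)$\\
9 & 12 & $(-\zeta^2,\zeta^{3})$ & $\zeta^{3}$ & none & $(-\zeta^{-1},\zeta^{-3})$ & $\zeta^{-3}$ & none\\
10 & 18 & $(-\zeta^2,-\zeta)$ & $\zeta^{-1}$ & $(18,7)$ & $(-\zeta^{3},-\zeta^{-1})$ & $\zeta$ & $(18,12)$\\
12 & 8 & $(\zeta^2,-\zeta^{-1})$ & $\zeta$ & $(8,2)$ & $(\zeta,-\zeta)$ & $\zeta^{-1}$ & $(8,7)$\\
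13 & 24 & $(\zeta^8,\zeta^{5})$ & $\zeta^{7}$ & $(24,8)$ & $(\zeta,\zeta^{-5})$ & $\zeta^{17}$ & $(24,17)$\\
14 & 5 & $(\zeta,\zeta^{-3})$ & $-\zeta^{3}$ & $(10,2)$ & $(-\zeta^{-2},\zeta^{3})$ & $-\zeta^{-3}$ & $(10,9)$\\
14 & 20 & $(\zeta,\zeta^{-3})$ & $\zeta^{13}$ & $(20,17)$ & $(-\zeta^{-2},\zeta^{3})$ & $\zeta^{7}$ & $(20,4)$\\
15 & 30 & $(-\zeta^5,-\zeta^{-2})$ & $\zeta^{2}$ & $(15,10)$ & $(-\zeta^{3},-\zeta^{2})$ & $\zeta^{-2}$ & $(15,6)$\\
16 & 14 & $(\zeta,\zeta^{-3})$ & $\zeta^{10}$ & none & $(-\zeta^{-2},\zeta^{3})$ & $\zeta^{4}$ & none\\ \hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\omega=-1$. Since $i(i+1)$ is even, we have
\[
t=-s^{-1},\qquad q=s^i .
\]
Suppose first that $s=\pm1$. If $q=1$, then $Q_d(u_0^{\ot d})=d!\,u_0^{\ot d}\neq0$ for all $d$, so $\toba(\V)$ is infinite-dimensional. Otherwise $s=-1$ and $i$ is odd. Then $t=1$, $r=1$ and $q=-1$, so $\toba(\V)\simeq\ku[u_0]/(u_0^2)$.

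Now let $s\neq\pm1$, and apply Theorems \ref{thm:reduction} and \ref{thm:heck}. The equations $qt=1$, $q=-1$ and $q^2t=1$ are $(a)$, $(b)$ and $(c)$. For each exceptional pair we have to solve $s^i=q$ with $s=-t^{-1}$. There is no solution in rows 9 and 16, where the order of $q$ does not divide that of $s$. For the other pairs the solution is unique modulo $N$ and is shown in Table \ref{tab}. As $\zeta$ runs over the roots of unity of its order, $s$ runs over all those of order $N$, because they are conjugate over $\mathbb Q$. So the exceptional pairs give exactly $(d)$.

Finally, any root of unity $s$ and any $i$ modulo its order occur: choose $m$ with $s^{2m}=1$, and then $j$ with $\xi^j=(-1)^{i+1}s$. Hence so does each of the eighteen cases. For $(a)$, $(b)$, $(c)$ one may take $(N,i)=(4,3)$, $(4,2)$, $(6,2)$.
\end{proof}

\subsection{Summary in terms of $(m,i,j)$}\label{subsec:summary}
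Write $m_2=\gcd(m,j)$, $m=m_1m_2$ and $j=m_2b$, so that $\gcd(m_1,b)=1$. Then $s^2=\xi^{2j}$ has order $m_1$, and $s^{m_1}=(-1)^{(i+1)m_1+b}$. Therefore $s\neq\pm1$ means $m_1\neq1$, and
\[
N=\begin{cases}
m_1&\text{if $m_1$ is odd and $b\not\equiv i\pmod2$,}\\
2m_1&\text{otherwise.}
\end{cases}
\]
An equation $s^k=-1$ says that $N=2m_1$ and $k$ is an odd multiple of $m_1$. So for $m_1\neq1$ the first three cases of Theorem \ref{thm:main} become:
\begin{enumerate}
\item[$(a)$] $i=1-m_1a$, with $a$ and $m_1-b$ odd;
\item[$(b)$] $i=m_1a$, with $a$ and $b$ odd;
\item[$(c)$] $i=(m_1a+1)/2$, with $a$ and $m_1$ odd and $b\equiv i\pmod2$.
\end{enumerate}
A pair $(N,i_0)$ in $(d)$ becomes the congruence $i\equiv i_0\pmod N$ together with
\[
\begin{array}{ll}
m_1=N/2&\text{if }4\mid N,\\
m_1=N/2\ \text{ and }\ b\equiv i\pmod 2&\text{if }N\in\{10,18\},\\
m_1=N\ \text{ and }\ b\not\equiv i\pmod 2&\text{if }N\in\{3,15\}.
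\end{array}
\]
These are the eighteen rows of \cite[Table 1]{BGJM}, whose entries $i,j$ are read modulo $2m$. The parameter $b$ of the first row there is our $m_1-b$, and the last two rows there are split according to the parity of $i$. The remaining one-dimensional modules of Theorem \ref{thm:main} are the $\mathcal V_{i,m}$ with $i$ odd.

\end{document}
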